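\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{mathrsfs}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\ns}{ns}
\DeclareMathOperator{\fin}{fin}
\newcommand{\Bf}{\mathscr{B}_{\mathrm{fin}}}

\begin{document}

\title[Short proofs for finitary partitions]{Short proofs of two theorems on finitary partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\mathscr{B}(A)$ be the set of partitions of a set $A$ into finite blocks.
We give short, self-contained proofs of two theorems of Shen:
\begin{enumerate}
  \item It is consistent with $\mathsf{ZF}$ that some infinite set $A$ maps onto $\mathscr{B}(A)$.
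  \item In $\mathsf{ZF}$, if $\mathscr{B}(A)$ is Dedekind infinite, then no function from
        $\mathscr{B}(A)$ to the set of finite subsets of $A$ is Dedekind finite-to-one.
\end{enumerate}
\end{abstract}

\subjclass[2020]{Primary 03E10; Secondary 03E25, 03E35}

\keywords{Cantor's theorem, axiom of choice, finitary partition, finite-to-one function, permutation model}

\maketitle

\section{Introduction}
By Cantor's theorem of 1891~\cite{Cantor1891}, no set $A$ maps onto its power set $\mathscr{P}(A)$.
For infinite $A$, the axiom of choice makes $A$ equinumerous with the set $\fin(A)$ of its finite subsets,
and $\mathscr{P}(A)$ equinumerous with the set $\mathscr{B}(A)$ of its partitions into finite blocks.
One may therefore ask which of the resulting forms of Cantor's theorem survive in $\mathsf{ZF}$.

Several of them do. For infinite $A$, Specker~\cite{Specker1954} shows that $\mathscr{P}(A)$ does not inject into $A^2$,
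Halbeisen and Shelah~\cite{HalbeisenShelah1994} show that $|\fin(A)|<|\mathscr{P}(A)|$,
and Forster~\cite{Forster2003} shows that no function from $\mathscr{P}(A)$ to $A$ is finite-to-one.
Phansamdaeng and Vejjajiva~\cite{PhansamdaengVejjajiva} obtain $|\fin(A)|<|\mathscr{B}(A)|$.
Shen~\cite{Shen2024} establishes the following two results.
\begin{enumerate}
  \item It is consistent with $\mathsf{ZF}$ that some infinite set $A$ maps onto $\mathscr{B}(A)$
        and satisfies $|\mathscr{B}(A)|<|\mathscr{P}(A)|$ (\cite[Theorem~3.3]{Shen2024}).
  \item In $\mathsf{ZF}$, if $\mathscr{B}(A)$ is Dedekind infinite, then no function from $\mathscr{B}(A)$ to $\fin(A)$
        is Dedekind finite-to-one (\cite[Theorem~4.8]{Shen2024}).
\end{enumerate}
The first gives that paper its title. The second is called its main theorem,
and is used again by Hu and Shen~\cite{HuShen}. In this paper, we simplify the proofs of both.

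Shen's model for (1) is built from a tower of ever larger sets of atoms, each indexed by all finitary partitions
of the previous one, together with a tower of groups. We use countably many atoms, the automorphism group of one function,
and finite supports. The verification needs a single involution.

The longest step in Shen's proof of (2) is \cite[Lemma~4.6]{Shen2024}, which adapts an argument
from~\cite[Theorem~3]{HalbeisenShelah1994} (see also~\cite{ShenYuan}). Given a well-ordered family of finite sets,
it identifies points that belong to the same members of the family, codes the equivalence classes by finite sets of ordinals,
and then counts the classes. We dispense with these classes and take successive differences of the given sets.
The differences are disjoint and already well-ordered. They determine each given set only up to finitely many possibilities,
but for a theorem on finite-to-one functions this is enough. The lemma that turns finite-to-one functions into injections
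and the auxiliary functions of~\cite{Shen2024} also become unnecessary.

\section{Notation and a preliminary result}
We work in $\mathsf{ZF}$ unless otherwise stated. The image and the inverse image of a set $X$ under a function $f$
are written $f[X]$ and $f^{-1}[X]$. By $|X|<|Y|$ we mean that there is an injection, but no bijection, from $X$ to $Y$.

\begin{definition}
Let $A$ be a set.
\begin{enumerate}
\item $A$ is \emph{Dedekind infinite} if $\omega$ injects into $A$, and \emph{Dedekind finite} if not.
\item A function is (\emph{Dedekind}) \emph{finite-to-one} if each of its fibres is (Dedekind) finite.
\item A partition of $A$ is \emph{finitary} if it has no infinite block; these partitions form the set $\mathscr{B}(A)$.
\item For $P\in\mathscr{B}(A)$, $\ns(P)$ consists of the blocks of $P$ with at least two elements,
      and $\Bf(A)$ consists of those $P$ for which $\ns(P)$ is finite.
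\end{enumerate}
\end{definition}

A partition $P$ of $A$ is determined by $\ns(P)$. As in~\cite{Shen2024}, an object is \emph{explicitly defined}
from some data if one fixed formula defines it from those data. Such definitions can be iterated transfinitely without choice.

The following lemma is classical (cf.~\cite[Section~0]{HalbeisenShelah1994}). We include a proof for completeness.

\begin{lemma}\label{code}
An injection $j_\gamma:\fin(\gamma)\times\omega\to\gamma$ can be explicitly defined from any infinite ordinal $\gamma$.
\end{lemma}
\begin{proof}
Call the coefficient of $\omega^\eta$ in the Cantor normal form of an ordinal its $\eta$-th digit.
Let $\beta\geqslant1$ be such that $\omega^\beta\leqslant\gamma<\omega^{\beta+1}$.
An ordinal below $\gamma$ is then determined by its $\eta$-th digits for $\eta\leqslant\beta$.
Let $c(n_1,\dots,n_m)=p_1^{n_1}\cdots p_m^{n_m}-1$, where $p_i$ is the $i$-th prime.
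The function $c$ is injective on sequences of any fixed length and vanishes on sequences of zeros.

Given $t=\{\xi_1<\dots<\xi_m\}\subseteq\gamma$ and $k\in\omega$, let $v_\eta$ be the sequence of the $\eta$-th digits
of $\xi_1,\dots,\xi_m$. Only finitely many $c(v_\eta)$ are non-zero. So we may let $j_\gamma(t,k)$ be the ordinal below $\omega^\beta$
whose $0$-th digit is $c(k,m,c(v_0),c(v_\beta))$ and whose $\eta$-th digit is $c(v_\eta)$ for $0<\eta<\beta$.
From these digits we recover $k$, $m$, and all $v_\eta$ with $\eta\leqslant\beta$, hence also $t$.
\end{proof}

\section{A permutation model and the consistency result}
Background on permutation models can be found in~\cite[Chap.~4]{Jech1973}.
Start from a model of $\mathsf{ZFA}$ with choice, with set of atoms $A$, and let $\mathcal{G}$ be a group of permutations of $A$.
A set $E\subseteq A$ \emph{supports} an object if every $\pi\in\mathcal{G}$ that fixes $E$ pointwise fixes that object.
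The objects that hereditarily have finite supports form a model $\mathcal{V}$ of $\mathsf{ZFA}$.
By the Jech--Sochor theorem~\cite[Theorem~6.1]{Jech1973}, for each ordinal $\alpha$ there is a model of $\mathsf{ZF}$
with a set whose $\alpha$-th iterated power set is $\in$-isomorphic to that of $A$ in $\mathcal{V}$.

\subsection{The model}
The idea of making atoms code finite configurations of earlier atoms comes from~\cite[Theorem~2]{HalbeisenShelah1994};
it is also used in~\cite{ShenYuan} and~\cite{Shen2024}.

Let $A$ be denumerable. In the ground model, fix an ordering $<$ of $A$ of type $\omega$
and a function $F:A\to\fin(\fin(A))$ such that
\begin{enumerate}[label=\upshape(\roman*)]
  \item $F$ takes every value in $\fin(\fin(A))$ infinitely often;
  \item every atom in $\bigcup F(a)$ is less than $a$.
\end{enumerate}
To obtain $F$, take any function satisfying (i) and change its value to $\varnothing$ wherever (ii) fails.
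This removes only finitely many atoms from each fibre.
Write $a_{S,k}$ ($k\in\omega$) for the $k$-th atom $a$ with $F(a)=S$.

For $\pi:A\to A$ and $S\in\fin(\fin(A))$, write $\pi S=\{\pi[D]\mid D\in S\}$.
Let $\mathcal{G}$ be the group of all permutations $\pi$ of $A$ such that $F(\pi a)=\pi F(a)$ for all $a\in A$,
and let $\mathcal{V}$ be the model given by $\mathcal{G}$ and finite supports.
The empty set supports $F$, so $F\in\mathcal{V}$.

\subsection{A surjection from $A$ onto $\mathscr{B}(A)$}

\begin{lemma}\label{swap}
For every atom $x$, some $\pi\in\mathcal{G}$ fixes all atoms less than $x$ and satisfies $\pi x>x$.
\end{lemma}
\begin{proof}
Let $T=F(x)$. By (i), there is an $x'>x$ with $F(x')=T$. Put $\pi x=x'$ and $\pi x'=x$, and for all other atoms put
\[
\pi a_{S,k}=a_{\pi S,k}.
\]
By (ii), this is a valid recursion along $<$, and by induction $\pi$ fixes all atoms less than $x$.
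In particular $\pi T=T$, so $F(\pi a)=\pi F(a)$ for all $a\in A$.

To see that $\pi$ is a permutation, we show $\pi\pi a=a$ by induction on $a$.
We may assume that $a=a_{S,k}\notin\{x,x'\}$. If $S=T$, then $\pi a=a$.
Otherwise $\pi S\neq T$, because $\pi\pi S=S$ by the induction hypothesis, whereas $\pi T=T$.
Thus $\pi a\notin\{x,x'\}$, and $\pi\pi a=a_{\pi\pi S,k}=a$.
\end{proof}

The next proof follows the support argument of~\cite[Lemma~3.1]{Shen2024}.

\begin{lemma}\label{small}
In $\mathcal{V}$, every finitary partition of $A$ belongs to $\Bf(A)$.
\end{lemma}
\begin{proof}
Let $P\in\mathcal{V}$ be a finitary partition of $A$, and let $E$ be a finite initial segment of $A$ that supports $P$.
It suffices to show that every $D\in\ns(P)$ is a subset of $E$. Suppose not. Then $x=\max D$ lies above all of $E$,
so the permutation $\pi$ given by Lemma~\ref{swap} fixes $P$. It also fixes $\min D<x$, and hence $\pi[D]=D$.
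This is impossible, since $\pi x>\max D$.
\end{proof}

\begin{theorem}\label{consistency}
If $\mathsf{ZF}$ is consistent, it remains so with the assertion that some infinite set $A$ maps onto $\mathscr{B}(A)$
and satisfies $|\mathscr{B}(A)|<|\mathscr{P}(A)|$. One may require in addition that $\mathscr{B}(A)=\Bf(A)$.
\end{theorem}
\begin{proof}
Work in $\mathcal{V}$. Let $g(a)$ be the partition $P$ of $A$ with $\ns(P)=F(a)$ if there is one,
and the partition into singletons otherwise. By (i) and Lemma~\ref{small}, $g$ maps $A$ onto $\mathscr{B}(A)=\Bf(A)$.
Hence $P\mapsto g^{-1}[\{P\}]$ injects $\mathscr{B}(A)$ into $\mathscr{P}(A)$.
A bijection between these two sets, composed with $g$, would contradict Cantor's theorem.
All these statements concern a fixed iterated power set of $A$, so the Jech--Sochor theorem transfers them to $\mathsf{ZF}$.
\end{proof}

\section{The main theorem in $\mathsf{ZF}$}
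This section is independent of the preceding one. The following lemma takes the place of \cite[Lemmas~4.5 and~4.6]{Shen2024}.
From the latter we keep only the device of joining two pieces to avoid singletons.

\begin{lemma}\label{disjoint}
Let $\alpha$ be an infinite ordinal and let $f:\alpha\to\fin(A)$ be finite-to-one.
A sequence $\langle D_\xi\mid\xi<\alpha\rangle$ of pairwise disjoint finite subsets of $A$,
each with at least two elements, can be explicitly defined from $f$.
\end{lemma}
\begin{proof}
Let $\langle N_\eta\mid\eta<\gamma\rangle$ list the non-empty sets among
\[
f(\xi)\setminus\bigcup_{\zeta<\xi}f(\zeta)\qquad(\xi<\alpha)
\]
in order of appearance. The sets $N_\eta$ are finite and pairwise disjoint, and they cover every $f(\xi)$.
Define $s:\alpha\to\fin(\gamma)$ by
\[
s(\xi)=\{\eta<\gamma\mid N_\eta\cap f(\xi)\neq\varnothing\}.
\]
If $s(\xi)=t$, then $f(\xi)$ is one of the finitely many subsets of $\bigcup_{\eta\in t}N_\eta$.
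Since $f$ is finite-to-one, so is $s$. As $\alpha$ is infinite, it follows that $\gamma$ is infinite.

Let $k(\xi)\in\omega$ be the number of $\zeta<\xi$ with $s(\zeta)=s(\xi)$.
Then $\xi\mapsto(s(\xi),k(\xi))$ is injective. With $j=j_\gamma$ from Lemma~\ref{code}, the sets
\[
D_\xi=N_{j(s(\xi),\,2k(\xi))}\cup N_{j(s(\xi),\,2k(\xi)+1)}
\]
are therefore as required.
\end{proof}

We finish, as in~\cite{Shen2024}, by iterating Cantor's diagonal argument through the ordinals.
This method goes back to Specker~\cite{Specker1954}.

\begin{theorem}\label{main}
Let $\mathscr{B}(A)$ be Dedekind infinite. Then no function $\Phi:\mathscr{B}(A)\to\fin(A)$ is Dedekind finite-to-one.
\end{theorem}
\begin{proof}
Suppose that $\Phi$ is Dedekind finite-to-one, and fix an injective sequence $\langle P_n\mid n\in\omega\rangle$ in $\mathscr{B}(A)$.
We extend it by recursion.

Let $\alpha\geqslant\omega$, and suppose that distinct $P_\xi\in\mathscr{B}(A)$ have been defined for $\xi<\alpha$.
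Every infinite set of ordinals is Dedekind infinite, so $\xi\mapsto\Phi(P_\xi)$ is finite-to-one on $\alpha$.
Apply Lemma~\ref{disjoint} to this function, and let $P_\alpha$ be the finitary partition of $A$ with
\[
\ns(P_\alpha)=\{D_\xi\mid\xi<\alpha\text{ and }D_\xi\notin P_\xi\}.
\]
For each $\xi<\alpha$, we have $D_\xi\in P_\alpha$ exactly when $D_\xi\notin P_\xi$, so $P_\alpha\neq P_\xi$.

Each step is explicit. Thus every ordinal injects into the set $\mathscr{B}(A)$, contrary to Hartogs' theorem.
\end{proof}

The hypothesis cannot be weakened to ``$A$ is infinite'': for the set $A$ of Theorem~\ref{consistency},
$P\mapsto\bigcup\ns(P)$ is a finite-to-one function from $\mathscr{B}(A)$ to $\fin(A)$.

The same proof also applies with $\mathscr{P}(A)$ in place of $\mathscr{B}(A)$.
Given distinct subsets $X_\xi$ ($\xi<\alpha$) of $A$, take $X_\alpha=\bigcup\{D_\xi\mid D_\xi\nsubseteq X_\xi\}$.
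This gives a short proof of the corresponding known result for power sets (cf.~\cite[Corollary~3.7]{Shen2017}).

\section{An open question}
We end by recalling a question from~\cite{Shen2024} which, to our knowledge, is still open.
Hu and Shen~\cite{HuShen} answer it negatively for functions whose fibres have bounded size.

\begin{question}
In a model of $\mathsf{ZF}$, can $\mathscr{B}(A)$ admit a finite-to-one function to $A$ for some infinite set $A$?
\end{question}

\end{document}
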